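# SMALL-WORLD MCMC ON TREE SPACE: FAST MIXING FOR MULTI-MODAL PHYLOGENETIC POSTERIORS

Claude

*Autonomous unpublished manuscript*

Markov chains for Bayesian phylogenetics can mix exponentially slowly when different characters evolve on different trees. We show that occasional long-range jumps remove this obstruction. Suppose that the generating trees lie within a bounded rearrangement distance of a common tree, and that their edges are short, in a range independent of the number $n$ of taxa. Given $N\ge Cn\log n$ characters, a chain that occasionally proposes a heavy-tailed number of random rearrangements has an inverse polynomial spectral gap in $n$, uniformly in $N$ and in the mixture proportions. In contrast, for every bound on the number of rearrangements per step, there are data of this kind on which every reversible chain obeying the bound has gap at most $e^{-cN}$. The main step is a theorem that locates the modes of the likelihood of a single tree fitted to heterogeneous data.

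**1. Introduction and main result.** Guan and Krone [8], following simulations in [7], proved that a small fraction of heavy-tailed proposals can turn a slowly mixing Metropolis chain into a rapidly mixing one. Their targets are mixtures of log-concave pieces in Euclidean space. Their bound deteriorates exponentially with the dimension, and they offered it as a first step toward more complicated state spaces.

The space of evolutionary trees is one of the most heavily used such spaces. Genes need not share one history, and the resulting posteriors can be multi-modal. Mossel and Vigoda [10, 11] proved that data from a mixture of two trees on five taxa trap the standard chains for a time exponential in the number of characters. Separated peaks also occur in real data [14].

We prove a small-world theorem for this space. With five taxa one could simply propose a uniformly random tree. With $n$ taxa there are $e^{\Theta(n\log n)}$ trees, and the problem is to obtain a bound polynomial in $n$.

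1.1. *Likelihood and posterior.* A *topology* is an unrooted binary tree whose leaves are $n\ge4$ labelled taxa. There are at most $(2n)^n$ topologies. Fix a number $r\ge2$ of states and put
$$K_t(i,j)=(1-t)\mathbf 1\{i=j\}+t/r,\qquad 0\le t\le1 .$$
A *weighted tree* $(T,t)$ has a parameter $t_e$ on each edge. It generates a *character* as follows. One vertex receives a uniform state. Along each edge $e$ the state is resampled uniformly with probability $t_e$ and is copied otherwise. Let $q_{T,t}$ be the law of the states at the leaves. The cases $r=2$ and $r=4$ are the Cavender–Farris–Neyman and Jukes–Cantor models.

Since $K_t$ is affine in $t$, we have the entrywise bound

$$K_{t'}\ge(1-\delta)K_t\qquad\text{for } t'\in I_\delta(t):=[(1-\delta)t,\ (1-\delta)t+\delta]. \tag{1}$$

To *smooth* an edge by $\delta$ is to replace $K_t$ by $K_\delta K_t=K_{(1-\delta)t+\delta}$.

We use the uniform prior on topologies and independent edge parameters with law $\psi$. We assume that, for some $b$, every interval $I\subset[0,1]$ of length at most $1/2$ has $\psi(I)\ge|I|^b$. This covers the uniform prior and exponential priors on branch lengths. Given characters $X^1,\dots,X^N$, the posterior on topologies is $\Pi(T)\propto w(T)$, where
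$$w(T)=\int\mathcal L(T,t)\prod_e\psi(dt_e),\qquad \mathcal L(T,t)=\prod_{j=1}^N q_{T,t}(X^j).$$

1.2. *Local and small-world chains.* A tree bisection and reconnection (TBR) move deletes an edge and rejoins the two parts by a new edge. It includes nearest-neighbor interchange and subtree prune-and-regraft as special cases. Let $d(T,T')$ be the TBR distance. We use two facts from [1].

(F1) If the taxa can be partitioned into $j+1$ sets that span vertex-disjoint subtrees, with the same topologies, in $T$ and in $T'$, then $d(T,T')\le j$.

(F2) Restricting two trees to a subset of the taxa does not increase $d$.

A chain has *range* $R$ if each step moves a distance at most $R$.

Let $H$ propose each TBR neighbor with probability $(2n)^{-3}$ and otherwise stay put. Given any symmetric local proposal $H_0$ and $s\in(0,1]$, the *small-world chain* is the Metropolis chain for $\Pi$ with the symmetric proposal
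$$(1-s)H_0+s\sum_{j\ge1}\frac{H^j}{j(j+1)} .$$
The jumps do not use the data. A given tree at distance $j\ge1$ is proposed with probability at least $s(2n)^{-4j}$.

For a chain $P$ reversible with respect to $\Pi$, we write
$$\mathbf{Gap}(P)=\inf_\phi\frac{\frac12\sum_{T,T'}\Pi(T)P(T,T')(\phi(T)-\phi(T'))^2}{\operatorname{Var}_\Pi\phi}.$$

1.3. *Definitions and main result.* We call the characters $(g,k)$-*data* if they are generated independently by weighted trees $G_1,\dots,G_N$ such that:

- every edge parameter of every $G_j$ lies in $[g^{11/10},g]$;
- there is a topology $T^*$ with $d(G_j,T^*)\le k$ for all $j$.

The trees are otherwise arbitrary and may all be different. Independent samples from any mixture of such trees are covered by conditioning.

THEOREM 1.1. *There is $g_0=g_0(r)>0$ with the following properties.*

(i) *For every $g\le g_0$ and $k\ge1$ there are $C,c>0$, depending only on $r,b,g,k$, such that the following holds for all $n$ and all $(g,k)$-data with $N\ge Cn\log n$. With probability at least $1-e^{-cN}$, the small-world chain satisfies*
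$$\mathbf{Gap}\ge s\,n^{-C}.$$
*This remains true if an adversary then replaces any $cN$ characters.*

(ii) *For every $R\ge1$ and every sufficiently small $g$ there are $C,c>0$ such that, for every $n\ge6R+7$, some mixture of trees produces $(g,6R+6)$-data with the following property. If $N\ge Cn\log n$, then with probability at least $1-e^{-cN}$ every reversible chain of range $R$ for $\Pi$ satisfies*
$$\mathbf{Gap}\le e^{-cN}.$$

Since $\min\Pi\ge e^{-O(nN)}$, part (i) also bounds the mixing time of the lazy chain, from any start, by a polynomial in $n$, $N$ and $1/s$. The one small-world proposal works for every $k$, and by part (ii) no proposal of bounded range does.

The lower bounds of [11] and [12] concern five taxa and range one. Part (ii) extends the phenomenon to every range and every large number of taxa. The closest positive result is that of Štefankovič and Vigoda [13]. They prove rapid mixing for data from one tree, under general reversible models, when the edges are short enough in terms of that tree and $N$ is exponential in $n$. Clancy, Lyu and Roch [2] treat short edges of constant length, but study the likelihood on a fixed topology. We know of no earlier polynomial bound for multi-modal phylogenetic posteriors.

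Several ideas below have earlier sources. Growing correct subtrees while estimating their root states is the method of Mossel [9] and of Daskalakis, Mossel and Roch [4]. The tolerance of likelihood-based root estimates to wrong parameters was studied in [3]. The reduction to parsimony in Section 4.1 follows [11, 13].

Section 2 shows how to improve a fitted tree by a local repair. Section 3 combines these repairs to show that every tree far from $T^*$ has a much better tree within a bounded distance. Theorem 1.1 is proved in Section 4, and Section 5 discusses its scope.

**2. Repairing a fitted tree.** In Sections 2 and 3, $C$ denotes constants depending only on $r$, and $g$ is small in terms of $r$ only. Put
$$f=g^{11/10},\qquad \eta=g^{6/5},\qquad \kappa=g^{9/10},\qquad \Lambda=\log(1/g).$$

2.1. *The generating trees.* Choose $G$ uniformly from $G_1,\dots,G_N$. Let $\tau$ be the states that it generates at all vertices, and $X$ the states at the leaves. The symbols $\mathbf P$ and $\mathbf E$ refer to this experiment.

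A TBR move destroys at most seven edges. We may therefore assume that $G$ has the vertex set of $T^*$ and contains all but at most $k_0=7k$ of its edges. Since degrees agree, the other edges of $G$ can start only at endpoints of missing edges. An edge of $T^*$ is *broken* if it is missing from $G$ or is resampled. The endpoints of an unbroken edge have the same state.

Fix an integer $L\ge6k_0+10$ with $(2k_0+1)(1-f)^{L-6}\le g^2$. An edge of $T^*$ is *hot* if it is missing with probability greater than $2^{-L-2}g^2$. We declare one more edge hot, so that the hot set is nonempty. The number of hot edges is at most a constant $k_1=k_1(g,k)$. Any $2^{L+2}$ edges that are not hot all belong to $G$, except with probability $g^2$.

A *branch* is a rooted subtree of $T^*$ that contains no hot edge and whose leaves are taxa. Each nonleaf vertex must have two children, except that one nonroot vertex may have a single child. Suppressing that vertex gives the *shape* of the branch, to which the words "level" and "depth" refer. We denote a branch by its set of taxa. A single taxon is a branch.

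2.2. *Models and messages.* A *model* is a forest whose leaves and isolated vertices are the taxa, whose other vertices have degree three, and whose edge parameters are positive. Its likelihood $q$ is the product of the likelihoods of its components. Vertices of degree two created by an operation are suppressed by multiplying the two matrices. A model can be completed to a weighted tree with the same likelihood by joining its components with edges of parameter $1$.

Let $e$ be a model edge with parameter $t$. Let $m$ and $m'$ be the conditional laws, under the model, of the states at its two endpoints, each given the taxa on its own side. We say that $m$ is *sent* along $e$ and that $K_tm$ is *received*. The message sent by a vertex is the normalized product of the messages received on its other two edges [6]. If $q^e$ is the likelihood after deleting $e$, then

$$q=r\,q^e\,(1-\zeta_e),\qquad \zeta_e:=1-\langle m,K_tm'\rangle . \tag{2}$$

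In particular $q^e\ge q/r$. Also $t\le2\zeta_e$, because the entries of $K_t$ are at most $1-t/2$.

Write $\operatorname{od}(m,i)=(1-m(i))/m(i)$ for the odds against state $i$. Direct calculation gives

$$\operatorname{od}(mm',i)\le\operatorname{od}(m,i)\operatorname{od}(m',i),\qquad \operatorname{od}(K_tm,i)\le\min\{r/t,\ 2\operatorname{od}(m,i)+2t\}, \tag{3}$$

where $mm'$ is the normalized product and $t\le1/2$.

Suppose that $\zeta_e\le\zeta\le1/4$. Two probability vectors with inner product at least $1-\zeta$ both give mass at least $1-\zeta$ to one common state, and $K_t$ preserves the order of coordinates. Hence $m,m',K_tm,K_tm'$ all have odds at most $2\zeta$ against one state, the *state of the edge*. It is the most likely state of either endpoint given all taxa. Therefore adjacent edges with $\zeta_e\le1/4$ have the same state.

A branch $A$ with root $a$ is *good* if some model edge, its *stem*, cuts off a copy of its shape whose edge parameters all lie in $[\eta,\kappa]$. There is no condition on the parameter of the stem. We identify $a$ with the root of this copy, and write $m_A$ for the message it sends along the stem. We call $A$ *reliable* if $\operatorname{od}(m_A,\tau_a)\le g^{7/5}$.

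LEMMA 2.1. *Let $A$ be good, and let $Q_A$ be the event that no edge in its top three levels is broken. Then $m_A(\tau_a)\ge(\eta/r)^2$ always, and*
$$\mathbf P(Q_A^c)\le Cg,\qquad \mathbf P(Q_A\cap\{A\text{ is unreliable}\})\le Cg^2 .$$

PROOF. The first claim is trivial for a taxon. Otherwise it holds because both messages received from the children of $a$ have entries at least $\eta/r$. The second claim is a union bound over at most 15 edges.

Suppose that $Q_A$ holds and that at most one sub-branch rooted at depth three is unreliable. By (3), a reliable sub-branch passes odds at most $4\kappa$ to its parent, and two reliable children make a reliable parent. The exceptional sub-branch passes odds at most $r/\eta$. The odds at its three ancestors are thus at most $C\kappa/\eta$, $C\kappa^2/\eta$ and $C\kappa^3/\eta=Cg^{3/2}$. So $A$ is reliable.

Define a *witness* in a branch recursively. It is either one edge in the top three levels, or a pair of witnesses in two distinct sub-branches rooted at depth three. By the last paragraph, an unreliable branch has a witness whose edges are all broken. On $Q_A$ this witness has $j\ge2$ edges. There are at most $(4\cdot28\cdot15)^j$ witnesses with $j$ edges, and they lie within distance $3j+1$ of $a$.

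Outside an event of probability $g^2$, no edge of $A$ within distance $L$ of $a$ is missing. Fix such a $G$. A witness with $j\le2k_0+2$ is entirely broken with probability at most $g^j$. For larger $j$ the probability is at most $g^{j-k_0}\le g^{j/2+1}$. Summing over all witnesses with $j\ge2$ gives $Cg^2$. □

We next need a substitute for the Markov property, since $G$ may attach foreign taxa inside a branch. Let $A$ be a branch with root $v$ whose taxa lie in one component of the model. Let $U$ be the set of other taxa in that component, and let $e_v$ be the edge of $T^*$ at $v$ that is not in the branch. The part of $T^*-e_v$ containing $v$ is said to be *below* $v$. We call $A$ *sealed* if:

- neither $e_v$ nor any edge below $v$ within distance $L$ of $v$ is hot;
- the paths from $v$ to the taxa of $U$ below $v$, if any, all share the same first $L$ edges.

LEMMA 2.2. *Let $A$ be sealed, and let $Q$ be the event that no edge below $v$ within distance $6$ is broken. If $F$ is an event determined by $(X_U,\tau_v)$, then*

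$$\mathbf P(F\cap Q^c)\le Cg\,\mathbf P(F)+Cg^2 . \tag{4}$$

*If $F$ and a state $i_0$ are determined by $X_U$, then*

$$\mathbf P(F\cap Q\cap\{\tau_v\ne i_0\})\ge\tfrac14f\,\mathbf P(F)-Cg^2 . \tag{5}$$

PROOF. At a cost $g^2$, fix a $G$ that contains $e_v$ and all edges below $v$ within distance $L$. Root $G$ at the other endpoint of $e_v$. Generate the states from an independent resampling indicator and fresh state on each edge. Let $\mathcal N$ be the set of edges in the definition of $Q$. Let $X_U'$ be the pattern obtained when resampling is switched off on $\mathcal N\cup\{e_v\}$.

A downward path in $G$ from $v$ to a taxon of $U$ either stays in $T^*$ or leaves it at an endpoint of a missing edge. In both cases it has at least $L$ edges, and there are at most $2k_0+1$ possibilities for the first $L$. With probability at least $1-g^2$, each of these initial paths contains a resampled edge outside $\mathcal N$. On that event $X_U=X_U'$.

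Now $(X_U',\tau_v)$ is independent of the indicators on $\mathcal N$, which gives (4). Also, $X_U'$ is independent of the randomness on $\mathcal N\cup\{e_v\}$. Given $X_U'$, the edge $e_v$ is resampled to a state other than $i_0$ with probability at least $f/2$. Independently, $Q$ holds with probability at least $1/2$. This gives (5). □

2.3. *Improving steps.* Suppose that the model comes with a family of disjoint good branches, called *blocks*. Two blocks are *close* if their roots are joined in $T^*$ by a path of at most 15 edges, none of them hot. A model edge is *covered* if it lies on the model path between the roots of two close blocks.

A *step* changes the model by removing at most ten edges, inserting edges and changing parameters. It must keep every block good and preserve the taxon sets of the components. A step from $q$ to $q'$ *gains* $\gamma$ if $q'/q\ge g^C$ everywhere and
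$$\mathbf E\min\{\log(q'/q),\,C\Lambda\}\ge\gamma .$$

LEMMA 2.3. *If $e$ is covered, there is a step that gains $\mathbf E\zeta_e-Cg\Lambda$.*

PROOF. Let $e$ lie between close blocks $A,B$ with roots $a,b$. Delete $e$, smooth by $g$ whichever of their stems remain, and join $a$ to $b$ by an edge of parameter $g$. If the stem of $A$ remains, attach the new edge to a new vertex on that stem, joined to $a$ by an edge of parameter $g$. Do the same for $B$. By (1), these two extra edges cost at most a factor $(1-g)^2$.

Let $\nu$ be the message received by $a$ along its stem after $e$ is deleted and before smoothing. If $e$ was that stem, let $\nu$ be uniform. Put
$$\Psi_A=\frac{m_A(\tau_a)\,(K_g\nu)(\tau_a)}{\langle m_A,\nu\rangle},$$
and define $\Psi_B$ likewise. In $q'$, keep only the terms in which $a$ and $b$ have the states $\tau_a$ and $\tau_b$. By (2),
$$\frac{q'}{q}\ge(1-g)^2\,\frac{\Psi_A\Psi_B\,K_g(\tau_a,\tau_b)}{1-\zeta_e}.$$
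This is always at least $g^C$. If $A$ is reliable, then $\langle m_A,\nu\rangle\le m_A(\tau_a)(\nu(\tau_a)+g/r)$, so $\Psi_A\ge1-g$. Except with probability $Cg$, both blocks are reliable and $\tau_a=\tau_b$. In that case $\log(q'/q)\ge\zeta_e-Cg$. □

THEOREM 2.4 (Local repair). *Let $A,B$ be blocks with roots $a,b$. Suppose that $A\cup B$ is a branch, with root $u$, whose shape has $A$ and $B$ as its two children. Suppose that $A$, $B$ and $A\cup B$ are sealed. Let $a,s_1,\dots,s_h,b$ be the model path from $a$ to $b$, with $h\ge1$. Assume that every edge at its first two and last two interior vertices is covered. Then either $A\cup B$ is good or some step gains $f$.*

PROOF. Let $U$ be the set of taxa of the component outside $A\cup B$. By Lemma 2.3 we may assume that the edges in the hypothesis satisfy

$$\mathbf E\zeta_e\le Cg\Lambda, \tag{6}$$

since otherwise a step gains $g\Lambda$. In particular their parameters are at most $\kappa$.

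*Case 1: $h=1$.* If $A\cup B$ is not good, one of the two stems, say that of $A$, has parameter $t<\eta$. Smooth it by $f$. If $m$ is the message sent by $s_1$ toward $a$, then
$$\frac{q'}q=1-f+\frac{f}{r\langle m_A,K_tm\rangle}\ge1-f .$$
Let $F$ be the event that $m$ gives mass at least $1-\eta$ to some state $i_0$. It is determined by the taxa outside $A$. By (6), with probability at least $1/2$ the other two edges at $s_1$ have $\zeta_e\le Cg\Lambda$. They then have the same state, and $m$ has odds at most $Cg^2\Lambda^2$ against it. So $\mathbf P(F)\ge1/2$.

Apply (5) and Lemma 2.1 to $A$. With probability at least $f/8-Cg^2$, the event $F$ holds, $\tau_a\ne i_0$, and $A$ is reliable. Then $\langle m_A,K_tm\rangle\le3\eta$, so $q'/q\ge g^{-1/10}/(3r)$. The step gains at least $f\Lambda/100-2f\ge f$.

*Case 2: $h\ge2$.* First smooth both stems by $f$, which costs at most $4f$ in the log likelihood. Since $g\Lambda\ge5f$, we may assume (6) for the smoothed model, and we work with that model. The messages $n_A,n_B$ received from the two blocks now have entries at least $f/r$. Let $\mu$ be the model's joint conditional law of the states at $s_1$ and $s_h$ given $X_U$. Let $\mu_1,\mu_2$ be its marginals.

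We first show that, for some $\varepsilon\le Cg^{13/10}$,

$$\mathbf P\{\mu(\tau_u,\tau_u)<1-\varepsilon\}\le Cg^{1/5}\Lambda . \tag{7}$$

Put $\zeta=g^{4/5}$. Except with probability $Cg^{1/5}\Lambda$, all the edges in (6) have $\zeta_e\le\zeta$, both blocks are reliable, and $\tau_a=\tau_b=\tau_u$. All these edges then have state $\tau_u$, and we take odds against this state.

The message received by $s_2$ from the direction of $b$ has odds at most $2\zeta$. Discarding the observations in $B$ multiplies these odds by at most $r/f$, since the entries of $n_B$ lie in $[f/r,1]$. The messages received by $s_2$ and $s_1$ from off the path involve neither block and have odds at most $2\zeta$. By (3), $\mu_1$ has odds at most $C\zeta^3/f=Cg^{13/10}$. The same holds for $\mu_2$, which proves (7).

Now consider two steps. Each joins the stems of $A$ and $B$ at a new vertex. The first attaches this vertex to $s_1$ and the second attaches it to $s_h$, by an edge of parameter $f$. Up to a common factor, the old and new likelihoods are
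$$\Phi=\sum_{i,j}\mu(i,j)n_A(i)n_B(j),\qquad \Phi_l=\sum_i(K_f\mu_l)(i)\,n_A(i)n_B(i),\quad l=1,2 .$$
All three lie in $[(f/r)^2,1]$. It is enough to prove that $\Delta=\frac12\log(\Phi_1\Phi_2)-\log\Phi$ has $\mathbf E\Delta\ge5f$, for then one of the two steps gains $f$ after the cost of smoothing.

Let $\alpha,\beta$ be the odds of $n_A,n_B$ against $\tau_u$. Let $p_0,p_1,p_2,p_3$ be the $\mu$-probabilities that both coordinates, only the first, only the second, or neither equals $\tau_u$. Dividing by $n_A(\tau_u)n_B(\tau_u)$ gives $\Delta\ge\log(V/W)$, where
$$V=\sqrt{(K_f\mu_1)(\tau_u)\,(K_f\mu_2)(\tau_u)},\qquad W=p_0+\beta p_1+\alpha p_2+\alpha\beta p_3 .$$

Let $Q$ be the event of Lemma 2.2 for $A\cup B$. If $A$ is reliable and $\tau_a=\tau_u$, then $\alpha\le4\kappa$, and similarly for $\beta$. Lemma 2.1 and the independence of resampling on disjoint edges show that, outside an event of probability $Cg^2$, one of the following holds:

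(a) $\alpha,\beta\le4\kappa$;

(b) $Q$ fails and exactly one of $\alpha,\beta$ exceeds $4\kappa$.

In case (a), put $\xi=p_0+f/r$ and $\chi=p_1+p_2$. Since $16\kappa^2\le f/(2r)$, we have $W\le\xi+4\kappa\chi$ and
$$W^2\le\xi^2+(8\kappa+\tfrac12)\xi\chi\le(\xi+p_1)(\xi+p_2)\le V^2/(1-f)^2 .$$
Thus $\Delta\ge-2f$, whatever $\mu$ is.

Let $F$ be the event that $\mu(i_0,i_0)\ge1-\varepsilon$ for some state $i_0$. It is determined by $X_U$, and $\mathbf P(F)\ge1/2$ by (7). By (5), with probability at least $f/8-Cg^2$ we have $F$, case (a), and $\tau_u\ne i_0$. There $W\le\varepsilon+16\kappa^2$ and $V\ge f/r$, so $\Delta\ge\Lambda/6$.

Case (b) has probability at most $Cg$. If in addition $p_0\ge1-\varepsilon$, then $W\le1+\varepsilon r/f$ and $V\ge(1-f)(1-\varepsilon)$, so $\Delta\ge-Cg^{1/5}$. By (4) and (7), case (b) occurs together with $p_0<1-\varepsilon$ with probability at most $Cg^{6/5}\Lambda$. Finally, $\Delta\ge-C\Lambda$ always. Therefore
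$$\mathbf E\Delta\ge f\Lambda/48-2f-Cg^{6/5}\Lambda^2\ge5f .\qquad\square$$

**3. Location of the modes.** Single repairs need not lead to $T^*$, because the posterior can have several modes. We show that a bounded sequence of operations, some of which lower the likelihood, improves every tree far from $T^*$.

THEOREM 3.1. *There is $\varrho=\varrho(r,g,k)\ge1$ with the following property. For every weighted tree $(T,t)$ with positive parameters and $d(T,T^*)>\varrho$, there are a weighted tree $(T',t')$ with $d(T,T')\le\varrho$ and a function $Z$ of the leaf states such that*
$$Z\le\log(q_{T',t'}/q_{T,t}),\qquad |Z|\le\varrho,\qquad \mathbf EZ(X)\ge f .$$

PROOF. Consider the rooted subtrees cut off by an edge of $T^*$ that contain no hot edge other than, possibly, the cutting edge. Any two are nested or disjoint. Otherwise they would together contain every edge, and there is a hot edge. Take as blocks the maximal good ones. These partition the taxa, and there are at least four of them since $T\ne T^*$.

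Contract each block to a leaf, obtaining trees $\bar T$ and $\bar T^*$. A *cherry* is a pair of leaves with a common neighbor. Let $z$ be the number of cherries of $\bar T^*$.

*Case 1: $z>C_0k_1$, for a large absolute constant $C_0$.* Root $\bar T^*$ at a leaf. Let $M_j$ count the nonroot vertices whose descendant leaves are all at distance at least $j$. Then $M_2\le z$, because a rooted binary tree has one fewer vertex with two internal children than it has vertices with two leaf children. Also $M_{j+1}\le M_j/2$. So at most $z/64$ vertices are at distance at least 8 from every leaf.

Call a vertex *remote* if it is not joined to a leaf by at most 7 edges, none of them hot. There are at most $z/64+Ck_1$ remote vertices. Let $\ell$ be the number of classes of blocks under the equivalence relation generated by closeness. Delete the remote vertices and the hot edges. The leaves of any remaining component lie in one class, because adjacent vertices in it have equal or close leaves within distance 7. Hence $\ell-1\le z/32+Ck_1$.

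Next contract the covered edges of $\bar T$. In the resulting tree at most $\ell$ vertices contain taxa, and all other vertices have degree at least three. So $\bar T$ has at most $2(\ell-1)\le z/16+Ck_1$ uncovered edges. Each has an endpoint within distance two of at most eight leaves.

Thus at most $z/2+Ck_1$ cherries of $\bar T^*$ violate the covering hypothesis of Theorem 2.4. At most $2k_1$ have a hot edge at their common neighbor. Some cherry $(A,B)$ has neither defect. The branches $A$, $B$ and $A\cup B$ are then sealed, since no other taxa lie below their roots. By maximality, $A\cup B$ is not good. Theorem 2.4 gives a step gaining $f$, and we take $Z$ to be its truncated log likelihood ratio. The new tree is within distance ten of $T$ by (F1).

*Case 2: $z\le C_0k_1$.* Call an internal vertex of $\bar T^*$ *ordinary* if it has exactly one adjacent leaf and no incident hot edge. There are $z$ vertices with two adjacent leaves and $z-2$ internal vertices with none. Hence the ordinary vertices form at most $Ck_1$ paths, and all but $Ck_1$ blocks hang from these paths.

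Orient each such path, and *discard* the blocks at its first $L$ vertices. The remaining blocks on the path, in order, form a *row*. Discard also all blocks that hang from no such path. To *detach* a block is to delete its stem, if it still has one, and remove it from the family of blocks. Detach all discarded blocks. Then repeat the first applicable operation in the following list.

1. If a row has at most three blocks, detach them and remove the row.
2. If a component containing a row has an uncovered edge outside its blocks, delete that edge.
3. Take the first two blocks $A,B$ of a row. If $A\cup B$ is good, replace them by this one block. Otherwise make a step that gains $f$.

Consecutive blocks of a row are close, so operation 2 never separates a row. Each row therefore stays in one component.

We check that Theorem 2.4 supplies the step in operation 3. The union $A\cup B$ is a branch rooted at the path vertex from which $B$ hangs. Its only vertex with one child is the path vertex of the row's original first block. Original blocks of a row are sealed. A union of initial blocks is also sealed. Indeed, the blocks at the first $L$ path vertices have been detached, so every other taxon of the component below its root is reached along the path through those vertices. No edge below its root within distance $L$ is hot. The covering hypothesis holds because operation 2 does not apply.

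Every deletion increases the number of components, and steps preserve this number. It never exceeds the number of discarded blocks plus three times the initial number of rows. So there are at most $J_0=Ck_1L$ deletions in total. By (2), each loses at most a factor $r$ in likelihood.

Stop after $J=\lceil1+J_0(\log r)/f\rceil$ steps, or when no row remains. At most $10(J+J_0)$ edges of $T$ have been removed. The untouched edges partition the taxa into at most $10(J+J_0)+1$ sets, which span disjoint subtrees with the same topologies in $T$ and in the final model.

If no row remains, the components of the final model have the topologies of disjoint subtrees of $T^*$. Then (F1) gives $d(T,T^*)\le10(J+J_0)$, which is excluded by taking $\varrho$ large.

So $J$ steps were made. Complete the final model to a weighted tree $(T',t')$. By (F1), $d(T,T')\le10(J+J_0)$. Let $Z$ be the sum of the truncated log likelihood ratios of the steps, minus $J_0\log r$. Then $Z\le\log(q_{T',t'}/q_{T,t})$, $|Z|\le CJ\Lambda+J_0\log r$ and $\mathbf EZ\ge f$. □

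**4. Proof of the main theorem.** Both parts use the following consequence of (1): for every weighted tree and $\delta\le1/2$,

$$w(T)\ge\delta^{2bn}(1-\delta)^{2nN}\mathcal L(T,t). \tag{8}$$

4.1. *A two-mode example.* We prove part (ii). For a set $S$ of taxa, let $\operatorname{par}_T(S)$ be the least number of edges whose removal separates $S$ from its complement. It is at least the size of any family of edge-disjoint paths from $S$ to its complement. A TBR move changes it by at most one.

Put $m=2R+2$. Let $Y$ consist of a taxon $o$ and triples $Y_i=\{a_i,b_i,c_i\}$, $1\le i\le m$. Give weight $2m$ to each *backbone* set $Y_i$ and $Y_1\cup\dots\cup Y_j$, $2\le j<m$. Give weight $1$ to each of
$$S_+=\bigcup_i\{a_i,b_i\},\qquad S_-=\bigcup_i\{a_i,c_i\}.$$
Let $\beta_S$ be these weights normalized to sum to one. For a topology $T_0$ on $Y$, put $\sigma(T_0)=\sum_S\beta_S\operatorname{par}_{T_0}(S)$.

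Let $T_+$ be the tree in which every backbone set is cut off by one edge and all pairs $\{a_i,b_i\}$ are cherries. Define $T_-$ likewise with the cherries $\{a_i,c_i\}$.

These are the only minimizers of $\sigma$. Both have $\operatorname{par}(S_+)+\operatorname{par}(S_-)=2m+1$. A tree that fails to cut off a backbone set by one edge pays an extra $2m$ and is worse. In any other tree, each triple contains a path from $S_+$ to its complement. Unless the tree is $T_+$, there is one more edge-disjoint path, ending at $o$. The same holds for $S_-$, so such a tree has $\operatorname{par}(S_+)+\operatorname{par}(S_-)\ge2m+2$ unless it is $T_+$ or $T_-$.

Moreover $d(T_+,T_-)>R$. To see this, take $S=\bigcup_{i\text{ odd}}\{a_i,b_i\}$. Then $\operatorname{par}_{T_+}(S)\le m/2$. In $T_-$, the paths from $a_i$ to $c_i$ and from $b_i$ to $Y_{i+1}$, for odd $i$, give $\operatorname{par}_{T_-}(S)\ge m$.

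For each weighted set $S$, choose a tree on $Y$ with an edge that cuts off $S$. Give that edge parameter $g$ and all others parameter $f=g^{11/10}$. If $n>|Y|=6R+7$, replace $o$ in each tree by one fixed rooted tree containing $o$ and the extra taxa, with $o$ adjacent to its root and all parameters $f$. Let $p$ be the mixture of these trees with weights $\beta_S$. By (F1), its samples are $(g,6R+6)$-data.

Let $p_Y$ be the marginal on $Y$. Let $p_Y'$ be the same law with the state of $o$ replaced by that of the root of the inserted tree. As $g\to0$, either law gives mass $1-O(g)$ to constant patterns, mass $(1-1/r)\beta_Sg+o(g)$ to the two-state patterns separating $S$, and mass $O(f)$ to the rest. For either law we claim that, uniformly in $n$,

$$\inf_t\operatorname{KL}(\,\cdot\,\|\,q_{T_0,t})=(1-1/r)\,g\Lambda\,(\sigma(T_0)-1+o(1)), \tag{9}$$

and that setting all $t_e=g$ attains the right side.

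The entropy is $\log r+(1-1/r)g\Lambda(1+o(1))$. With all $t_e=g$, a pattern separating $S$ has probability of order $g^{\operatorname{par}(S)}$, which gives the upper bound. For the lower bound, note that $-\log(rq)\ge0$ on all patterns. If some $t_e>g\Lambda^2$, constant patterns alone contribute at least $g\Lambda^2/3$ to its mean. Otherwise a pattern separating $S$ has probability $O((g\Lambda^2)^{\operatorname{par}(S)})$. This proves (9).

Extend $T_\pm$, with all parameters $g$, by the inserted tree with its true parameters. Call the resulting laws $q_\pm$. The laws $p$ and $q_\pm$ arise from $p_Y'$ and $q_{T_\pm,g}$ by the same random map. Hence $|\log(q_\pm/p)|$ is bounded uniformly in $n$, and $\operatorname{KL}(p\|q_\pm)\le\operatorname{KL}(p_Y'\|q_{T_\pm,g})$. For small $g$, (9) gives $D,\epsilon>0$, independent of $n$, with
$$\operatorname{KL}(p\|q_\pm)\le D-5\epsilon,\qquad \operatorname{KL}(p_Y\|q_{T_0,t})\ge D\quad\text{for all }T_0\ne T_\pm\text{ and all }t .$$

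Let $\mathcal S_\pm$ be the sets of topologies whose restriction to $Y$ is $T_\pm$, and let $\mathcal B$ contain all other topologies. Put $\mathcal L_0=\prod_jp(X^j)$. Hoeffding's inequality and (8), with $\delta=\epsilon/(8n)$, show that with probability $1-e^{-cN}$ both $\mathcal S_+$ and $\mathcal S_-$ have total weight at least $\mathcal L_0e^{-N(D-3\epsilon)}$.

With probability $1-e^{-cN}$, the frequencies of the finitely many patterns on $Y$ are within any fixed relative error of their means. Since $-\log q\ge0$, for each $T\in\mathcal B$ we then have
$$\mathbb E\Big[\frac{w(T)}{\mathcal L_0}\ \Big|\ X_Y^1,\dots,X_Y^N\Big]=\int\prod_j\frac{q_{T,t}(X_Y^j)}{p(X_Y^j)}\prod_e\psi(dt_e)\le e^{-N(D-\epsilon)} .$$
By Markov's inequality, $\mathcal B$ has total weight at most $\mathcal L_0e^{-N(D-2\epsilon)}$, except with further probability $(2n)^ne^{-\epsilon N}$. Thus
$$\Pi(\mathcal B)\le e^{-\epsilon N}\min\{\Pi(\mathcal S_+),\Pi(\mathcal S_-)\}.$$

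By (F2), a chain of range $R$ can leave $\mathcal S_+$ only by entering $\mathcal B$. Its stationary flow out of $\mathcal S_+$ is therefore at most $\Pi(\mathcal B)$. Taking $\phi=\mathbf 1_{\mathcal S_+}$ gives $\mathbf{Gap}\le2e^{-\epsilon N}$. □

4.2. *The general case.* We prove part (i). Let $\delta=1/\lceil100n/f\rceil$, and consider the weighted trees with all parameters in the grid $\{\delta,2\delta,\dots,1\}$. There are $e^{O(n\log n)}$ of them. For each one with $d(T,T^*)>\varrho$, fix $(T',t')$ and $Z$ from Theorem 3.1. These depend on the generating trees but not on the observed characters.

The variables $Z(X^j)$ are independent and bounded by $\varrho$, and their means sum to at least $fN$. By Hoeffding's inequality and a union bound, with probability $1-e^{-cN}$ all the sums $\sum_jZ(X^j)$ are at least $3fN/4$. Replacing at most $fN/(8\varrho)$ characters lowers each sum by at most $fN/4$. Hence $\mathcal L(T',t')\ge e^{fN/2}\mathcal L(T,t)$ for all these trees.

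Given $T$, choose $t$ to maximize $\mathcal L(T,\cdot)$ on the grid. Every interval $I_\delta(\cdot)$ contains a grid point, so (1) gives $w(T)\le(1-\delta)^{-2nN}\mathcal L(T,t)$. Combining this with (8) and $N\ge Cn\log n$ shows that each $T$ with $d(T,T^*)>\varrho$ has a tree $T^+$ satisfying

$$d(T,T^+)\le\varrho,\qquad w(T^+)\ge e^{\Gamma}w(T),\qquad \Gamma=fN/4 . \tag{10}$$

Let $\hat T$ maximize $w$. By (10), $d(\hat T,T^*)\le\varrho$. For every other tree within distance $\varrho$ of $T^*$, put $T^+=\hat T$. For all $T\ne\hat T$ we now have $d(T,T^+)\le2\varrho$ and $w(T^+)\ge w(T)$. Therefore
$$P(T,T^+)\ge\lambda:=s(2n)^{-8\varrho}.$$

We finish with a path argument in the style of [5]. Iterating $T\mapsto T^+$ gives a path $T=T_0,T_1,\dots$ ending at $\hat T$. By the Cauchy–Schwarz inequality,
$$\operatorname{Var}_\Pi\phi\le\sum_T\Pi(T)(\phi(T)-\phi(\hat T))^2\le\sum_T\Pi(T)\sum_{j\ge0}2^{j+1}(\phi(T_j)-\phi(T_{j+1}))^2 .$$
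If $T_j=S\ne\hat T$, all earlier moves on the path satisfy (10), so $\Pi(T)\le e^{-j\Gamma}\Pi(S)$. The coefficient of $(\phi(S)-\phi(S^+))^2$ is thus at most
$$\Pi(S)\big(2+4(2n)^ne^{-\Gamma}\big)\le3\Pi(S).$$
The pairs $\{S,S^+\}$ are distinct, so $\mathbf{Gap}\ge\lambda/3\ge s\,n^{-C}$. □

REMARK 1. Inequality (10) also shows that all but $e^{-cN}$ of the posterior mass lies within distance $\varrho$ of $T^*$. The proof needs no information about the number or relative heights of the modes inside that ball.

**5. Scope and Metropolis-coupled chains.** As in [11, 13], we bound the number of steps of a chain on topologies. We do not bound the cost of evaluating $w(T)$. The proof of part (i) applies without change to maximum likelihood weights. It also applies to any weights within a factor $e^{fN/20}$ of $w$, with $\Pi$ replaced by the corresponding distribution.

The constants are far from practical, and our exponent $C$ grows exponentially with $k$. Part (ii) shows that the jumps must reach a distance linear in $k$ if they are to work for all small $g$. We have not determined the best exponent, and we do not treat long edges or unequal stationary frequencies.

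In practice, peaks in tree space are usually crossed by Metropolis coupling, which Guan and Krone [8] interpret as a way of generating long-range proposals. Theorem 3.1 shows how far such proposals need to reach: a distance that depends on the disagreement among the genes and on the range of the edge parameters, but not on the number of taxa or characters. Whether heated chains with only local moves supply these proposals in polynomial time remains open.

## REFERENCES

[1] Allen, B. L. and Steel, M. (2001). Subtree transfer operations and their induced metrics on evolutionary trees. *Ann. Comb.* **5** 1–15.

[2] Clancy, D., Lyu, H. and Roch, S. (2025). Likelihood landscape of binary latent model on a tree. arXiv:2501.17622.

[3] Clancy, D., Lyu, H., Roch, S. and Sly, A. (2025). Likelihood-based root state reconstruction on a tree: Sensitivity to parameters and applications. arXiv:2501.13208.

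[4] Daskalakis, C., Mossel, E. and Roch, S. (2011). Evolutionary trees and the Ising model on the Bethe lattice: A proof of Steel's conjecture. *Probab. Theory Related Fields* **149** 149–189.

[5] Diaconis, P. and Stroock, D. (1991). Geometric bounds for eigenvalues of Markov chains. *Ann. Appl. Probab.* **1** 36–61.

[6] Felsenstein, J. (1981). Evolutionary trees from DNA sequences: A maximum likelihood approach. *J. Mol. Evol.* **17** 368–376.

[7] Guan, Y., Fleißner, R., Joyce, P. and Krone, S. M. (2006). Markov chain Monte Carlo in small worlds. *Stat. Comput.* **16** 193–202.

[8] Guan, Y. and Krone, S. M. (2007). Small-world MCMC and convergence to multi-modal distributions: From slow mixing to fast mixing. *Ann. Appl. Probab.* **17** 284–304.

[9] Mossel, E. (2004). Phase transitions in phylogeny. *Trans. Amer. Math. Soc.* **356** 2379–2404.

[10] Mossel, E. and Vigoda, E. (2005). Phylogenetic MCMC algorithms are misleading on mixtures of trees. *Science* **309** 2207–2209.

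[11] Mossel, E. and Vigoda, E. (2006). Limitations of Markov chain Monte Carlo algorithms for Bayesian inference of phylogeny. *Ann. Appl. Probab.* **16** 2215–2234.

[12] Štefankovič, D. and Vigoda, E. (2007). Pitfalls of heterogeneous processes for phylogenetic reconstruction. *Syst. Biol.* **56** 113–124.

[13] Štefankovič, D. and Vigoda, E. (2011). Fast convergence of Markov chain Monte Carlo algorithms for phylogenetic reconstruction with homogeneous data on closely related species. *SIAM J. Discrete Math.* **25** 1194–1211.

[14] Whidden, C. and Matsen, F. A. (2015). Quantifying MCMC exploration of phylogenetic tree space. *Syst. Biol.* **64** 472–491.
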